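\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,dsfont,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\varphi^{\rm P}}
\newcommand{\eP}{e^{\rm P}}
\newcommand{\id}{\mathds{1}}
\DeclareMathOperator{\infspec}{inf\,spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The quantum correction for a confined polaron]{A short proof of the
quantum correction to the Pekar energy of a confined polaron}
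\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the two-term strong coupling
asymptotics for the ground state energy of a confined Fr\"ohlich polaron, a
theorem of Frank and Seiringer. An elementary transport inequality for harmonic
oscillators reduces the lower bound to the classical Pekar problem in a small
random field, which is handled by completing two squares. The argument gives a
remainder $O(\alpha^{-4})$ and needs no localization, no Gross transformation
and no regularity of the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Fr\"ohlich's polaron \cite{F37} is an electron coupled linearly to a quantized
polarization field. When the coupling constant $\alpha$ is large the field
behaves classically, and in suitable units the ground state energy converges to
the minimum of Pekar's functional \cite{P54}. This is a theorem of Donsker and
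Varadhan \cite{DV}, and Lieb and Thomas \cite{LT} gave a second proof with a
rate. The next term, of order $\alpha^{-2}$, was long expected to be the
zero-point energy of small oscillations of the field around the classical
minimizer; see, e.g., \cite{All}.

Frank and Seiringer \cite{FS} proved this for a polaron confined to a bounded
domain. Their lower bound removes the high modes by a threefold commutator
estimate, which relies on Schauder theory up to the boundary, and by a Gross
transformation. The remaining modes are then localized near the minimizer. The
result has been extended to the torus \cite{FeS2} and to $\R^3$ \cite{BS,MMS};
see \cite{M} for recent work on excited states. For the confined model, Brooks
and Mitrouskas \cite{BM} found another proof, which does not use regularity of
the boundary. They first show that low-energy states condense, following
\cite{BS}, and then carry out a Feshbach--Schur reduction. With the help of
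approximate eigenstates they go on to expand each low-lying eigenvalue to all
orders.

In both proofs one has to show that the quantum field stays near its classical
value before one can expand around that value. Our aim is to avoid this step.
We bound the ground state energy from below by a Gaussian average of
\emph{classical} minimization problems, and for these the closeness to the Pekar
minimizer is immediate from the assumptions. All estimates are uniform in the
number of field modes, so there is no cutoff error to control and no parameter
to optimize.

The inequality that permits this is known. It is the dual form of the Gaussian
transportation--information inequality, studied in generality by Guillin,
L\'eonard, Wu and Yao \cite{GLWY}, and we include its short proof. It was
recently used to bound ground state energies associated with Coulomb gases
\cite{GLNW}. The closely related logarithmic Sobolev inequality underlies Aida's
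work \cite{Ai} on semiclassical limits in infinite dimensions. We are not aware
of an earlier application of the transport inequality to the polaron.

\section{Model and Main Results}

\subsection{The Model}
We follow the notation of \cite{FS}. Let $\Omega\subset\R^3$ be open and
bounded, with Dirichlet Laplacian $\Delta_\Omega$, and put
$v_x(y)=(-\Delta_\Omega)^{-1/2}(x,y)$. On the bosonic Fock space $\F$ over
$L^2(\Omega)$ the creation and annihilation operators are normalized by
$[a(f),a^\dagger(g)]=\alpha^{-2}\langle f|g\rangle$, and
$\N=\sum_j a^\dagger(\varphi_j)a(\varphi_j)$ for any orthonormal basis
$\{\varphi_j\}$. The Hamiltonian
\begin{equation}\label{ham}
\Hh=-\Delta_\Omega-a(v_x)-a^\dagger(v_x)+\N
\end{equation}
acts in $L^2(\Omega)\otimes\F$. As usual, it is defined as a quadratic form on
the form domain $\mathcal Q$ of $-\Delta_\Omega+\N$. We recall in
Section~\ref{ss:modes} how the interaction is to be read.

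\subsection{Pekar Functionals}
For $\varphi$ in the space $L^2_\R(\Omega)$ of real-valued $L^2$-functions, let
$V_\varphi=-2(-\Delta_\Omega)^{-1/2}\varphi$. The classical energy of the field
$\varphi$ and of an $L^2$-normalized $u\in H^1_0(\Omega)$ is
\[
\E(u,\varphi)=\langle u|-\Delta_\Omega+V_\varphi|u\rangle+\|\varphi\|_2^2 .
\]
We set $\E^{\rm P}(u)=\inf_\varphi\E(u,\varphi)$,
$\F^{\rm P}(\varphi)=\inf_u\E(u,\varphi)$ and $\eP=\inf\E$. Completing the
square in $\varphi$ gives
\begin{equation}\label{square}
\E(u,\varphi)=\E^{\rm P}(u)
+\big\|\varphi-(-\Delta_\Omega)^{-1/2}|u|^2\big\|_2^2 .
\end{equation}
Note that $\E(|u|,\varphi)\le\E(u,\varphi)$. We make the first two assumptions
of \cite{FS}, which are known to hold for a ball \cite{FeS1}.

\begin{assumption}\label{A1}
Up to a constant phase in the first variable, $\E$ has exactly one minimizer
$(\psi^{\rm P},\pp)$. We take $\psi^{\rm P}\ge0$.
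\end{assumption}

\begin{assumption}\label{A2}
For some $\kappa>0$ and all normalized $0\le u\in H_0^1(\Omega)$,
\[
\E^{\rm P}(u)\ge\eP+\kappa\,\|\nabla(u-\psi^{\rm P})\|_2^2 .
\]
\end{assumption}

From now on we write $\psi=\psi^{\rm P}$. By \eqref{square},
$\pp=(-\Delta_\Omega)^{-1/2}\psi^2$. The operator
\[
h=-\Delta_\Omega+V_{\pp}+\|\pp\|_2^2-\eP
\]
satisfies $\langle u|h|u\rangle=\E(u,\pp)-\eP$ for normalized $u$. Hence
$h\ge0$, and its kernel is spanned by $\psi$. Since $V_{\pp}\in L^6(\Omega)$
and $\Omega$ is bounded, $h$ has form domain $H_0^1(\Omega)$ and compact
resolvent. Let $R$ be the inverse of $h$ on $\{\psi\}^\perp$, extended by
$R\psi=0$, and define
\begin{equation}\label{defK}
K=4(-\Delta_\Omega)^{-1/2}\,\psi R\,\psi\,(-\Delta_\Omega)^{-1/2},
\qquad H^{\rm P}=\id-K,
\end{equation}
where $\psi$ acts by multiplication. The operator $H^{\rm P}$ is the Hessian of
$\F^{\rm P}$ at $\pp$ (see Remark~\ref{rem:hess}).

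\subsection{Main Result}

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be open and bounded, and let Assumptions~\ref{A1}
and~\ref{A2} hold. Then $H^{\rm P}$ is strictly positive,
$\id-\sqrt{H^{\rm P}}$ is trace class, and there is a constant $C$ such that
\begin{equation}\label{eq:main}
\Big|\infspec\Hh-\eP+\frac1{2\alpha^2}\Tr\big(\id-\sqrt{H^{\rm P}}\big)\Big|
\le C\alpha^{-4}\qquad\text{for all }\alpha\ge1 .
\end{equation}
\end{theorem}

This contains the main theorem of \cite{FS}. There $\partial\Omega$ is assumed
to be of class $C^{3,\delta}$, and the expression inside the absolute value is
shown to lie between $-C\alpha^{-15/7}(\ln\alpha)^{5/14}$ and
$C\alpha^{-24/11}$ for large $\alpha$. The sharper remainder in \eqref{eq:main}
also follows from the expansion in \cite{BM}, so what we contribute is the
proof. We do not treat excited states or translation invariant models.

\subsection{Outline of the Proof}
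Section~\ref{sec:pekar} is purely classical. We introduce a weak norm in which
Gaussian fields have moments bounded independently of the number of modes. We
then prove a global lower bound on $\F^{\rm P}$ whose error involves only this
norm. In Section~\ref{sec:upper} we write $\Hh$ in oscillator coordinates and
obtain the upper bound from a trial state. Section~\ref{sec:transport} contains
the transport inequality, and the lower bound follows in
Section~\ref{sec:lower} by combining it with the classical estimate.

We write $a\lesssim b$ for $a\le Cb$. Constants depend only on $\Omega$ and
$\kappa$, and in particular never on $\alpha$ or on the number of modes.

\section{The Pekar Functional}\label{sec:pekar}

All functions in this section are real-valued. The letters $\eta,\xi,\zeta$
denote elements of $L^2_\R(\Omega)$. We measure the field from $\pp$ and put
\[
W_\eta=V_\eta-\langle\psi|V_\eta|\psi\rangle=V_\eta+2\langle\pp|\eta\rangle,
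\qquad
\sigma_u=(-\Delta_\Omega)^{-1/2}(u^2-\psi^2).
\]
For normalized $u\in H_0^1(\Omega)$ we have
$\langle u|W_\eta|u\rangle=-2\langle\eta|\sigma_u\rangle$ and, by
\eqref{square},
\begin{equation}\label{id1}
\E(u,\pp+\eta)-\eP=\langle u|h+W_\eta|u\rangle+\|\eta\|_2^2
=\E^{\rm P}(u)-\eP+\|\eta-\sigma_u\|_2^2 .
\end{equation}

\subsection{A Weak Norm}
Following Lieb and Yamazaki \cite{LY}, we write the potential as a divergence.
We do this with the Coulomb field of the whole space, so that the boundary plays
no role. Let
\begin{equation}\label{defB}
B_\eta(x)=\int_\Omega\frac{x-y}{4\pi|x-y|^3}\,V_\eta(y)\,dy,
\qquad \|\eta\|_*=\|B_\eta\|_{L^6(\Omega)} .
\end{equation}
Then $\Div B_\eta=V_\eta$ in $\Omega$. Since $|x|^{-2}$ is locally in
$L^{6/5}(\R^3)$ and $V_\eta\in H^1_0(\Omega)$, the inequalities of H\"older and
Sobolev give
\begin{equation}\label{Bbound}
\|\eta\|_*\lesssim\sup_{x\in\Omega}|B_\eta(x)|\lesssim\|V_\eta\|_6
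\lesssim\|\nabla V_\eta\|_2=2\|\eta\|_2 .
\end{equation}

\begin{lemma}\label{lem:norm}
{\rm (a)} For $f,g\in H_0^1(\Omega)$,
\[
|\langle f|W_\eta|g\rangle|
\lesssim\|\eta\|_*\big(\|f\|_3\|\nabla g\|_2+\|g\|_3\|\nabla f\|_2\big)
\lesssim\|\eta\|_*\|\nabla f\|_2\|\nabla g\|_2 .
\]
{\rm (b)} Let $\xi=\sum_{j=1}^n\xi_j\varphi_j$, where the $\varphi_j$ are
orthonormal in $L^2_\R(\Omega)$ and the $\xi_j$ are independent centered
Gaussian variables of variance at most $t^2$. Then $\Ex\|\xi\|_*^p\lesssim t^p$
for $1\le p\le8$.
\end{lemma}

\begin{proof}
(a) For $V_\eta$ in place of $W_\eta$, apply H\"older's inequality to
\[
\langle f|V_\eta|g\rangle=-\int_\Omega B_\eta\cdot(f\nabla g+g\nabla f) .
\]
In particular $|\langle\psi|V_\eta|\psi\rangle|\lesssim\|\eta\|_*$, which takes
care of the constant $W_\eta-V_\eta$.

(b) By \eqref{Bbound}, the components of $B_\eta(x)$ are linear functionals of
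$\eta$ whose norms are bounded uniformly in $x$. Bessel's inequality therefore
gives $\sum_j|B_{\varphi_j}(x)|^2\lesssim1$. Each component of $B_\xi(x)$ is
thus a centered Gaussian variable of variance $\lesssim t^2$, and
$\Ex\|\xi\|_*^8\lesssim\int_\Omega\Ex|B_\xi(x)|^8\,dx\lesssim t^8$. Smaller $p$
follow from Jensen's inequality.
\end{proof}

\subsection{The Hessian}
The spectral gap of $h$ implies that
\begin{equation}\label{gap}
\langle f|h|f\rangle\lesssim\|\nabla f\|_2^2
\lesssim\langle f|h|f\rangle+\langle\psi|f\rangle^2
\qquad\text{for }f\in H_0^1(\Omega).
\end{equation}
Let $\chi_\eta=-RW_\eta\psi$ be the first-order response of the electron to the
field $\eta$. It is linear in $\eta$ and orthogonal to $\psi$. Since
$W_\eta\psi\perp\psi$, we have $h\chi_\eta=-W_\eta\psi$, and \eqref{defK} reads
\[
\langle\eta|K|\eta\rangle=\langle\chi_\eta|h|\chi_\eta\rangle
=-\langle\chi_\eta|W_\eta|\psi\rangle .
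\]
By \eqref{gap} and Lemma~\ref{lem:norm}(a), this yields
$\|\nabla\chi_\eta\|_2^2\lesssim\langle\eta|K|\eta\rangle
\lesssim\|\eta\|_*\|\nabla\chi_\eta\|_2$. Hence
\begin{equation}\label{chi}
\|\nabla\chi_\eta\|_2\lesssim\|\eta\|_*,\qquad
0\le\langle\eta|K|\eta\rangle\lesssim\|\eta\|_*^2 .
\end{equation}
Using $h\psi=0$ and $\langle\psi|W_\eta|\psi\rangle=0$ and completing the
square, we obtain for every $\delta\in H_0^1(\Omega)$ the identity
\begin{equation}\label{id2}
\langle\psi+\delta|h+W_\eta|\psi+\delta\rangle+\langle\eta|K|\eta\rangle
=\langle\delta-\chi_\eta|h|\delta-\chi_\eta\rangle
+\langle\delta|W_\eta|\delta\rangle .
\end{equation}

\begin{lemma}\label{lem:K}
The operator $K$ is trace class, and $0\le K\le1-c$ for some $c>0$.
\end{lemma}

\begin{proof}
Take $\xi$ as in Lemma~\ref{lem:norm}(b), with all variances equal to $1$. By
\eqref{chi},
$\sum_{j\le n}\langle\varphi_j|K|\varphi_j\rangle
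=\Ex\langle\xi|K|\xi\rangle\lesssim1$ uniformly in $n$. Thus $K$ is trace
class.

For normalized $u\ge0$, the dual of Sobolev's inequality gives
\[
\|\sigma_u\|_2\lesssim\|u^2-\psi^2\|_{6/5}\le\|u+\psi\|_2\|u-\psi\|_3
\lesssim\|\nabla(u-\psi)\|_2 .
\]
By Assumption~\ref{A2}, the right side of \eqref{id1} is therefore
$\gtrsim\|\sigma_u\|_2^2+\|\eta-\sigma_u\|_2^2$. Consequently
$\F^{\rm P}(\pp+\eta)\ge\eP+c\|\eta\|_2^2$ for some $c>0$. On the other hand,
taking $u$ proportional to $\psi+\eps\chi_\eta$ in \eqref{id1} and using
\eqref{id2}, we find for fixed $\eta$ that
\begin{equation}\label{hessup}
\F^{\rm P}(\pp+\eps\eta)\le\eP+\eps^2\langle\eta|\id-K|\eta\rangle+O(|\eps|^3).
\end{equation}
Letting $\eps\to0$ shows that $\id-K\ge c$.
\end{proof}

This proves the first two assertions of Theorem~\ref{main}, because
$0\le\id-\sqrt{\id-K}\le K$.

\subsection{A Global Lower Bound}
The anharmonic part of the Pekar functional is
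\begin{equation}\label{defU}
U(\eta)=\F^{\rm P}(\pp+\eta)-\eP-\langle\eta|\id-K|\eta\rangle
=\infspec(h+W_\eta)+\langle\eta|K|\eta\rangle .
\end{equation}
The term $\infspec(h+W_\eta)$ is concave in $\eta$ and lies between
$-\|\eta\|_2^2$ and $0$. Hence $|U(\eta)|\le\|\eta\|_2^2$, and $U$ is continuous
on finite-dimensional subspaces. The next estimate requires no smallness of
$\eta$ or $\xi$.

\begin{proposition}\label{prop:cl}
For all $\eta,\xi\in L^2_\R(\Omega)$,
\begin{equation}\label{eq:cl}
U(\eta)+\langle\eta-\xi|\id-K|\eta-\xi\rangle
\ge\langle\chi_\xi|W_\xi|\chi_\xi\rangle
-C\big(\|\xi\|_*^4+\|\xi\|_*^8\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\xi$ and let $m=\|\xi\|_*+\|\xi\|_*^2$. The left side of \eqref{eq:cl} is
the infimum over normalized $0\le u\in H^1_0(\Omega)$ of
\[
G(u,\eta)=\langle u|h+W_\eta|u\rangle+\langle\eta|K|\eta\rangle
+\langle\eta-\xi|\id-K|\eta-\xi\rangle .
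\]
We write $\delta=u-\psi$ and $d=\|\nabla\delta\|_2$.

\emph{Step 1.} We show that it is enough to consider $d\lesssim m$. Let
$\zeta=(\id-K)\xi$. Since $\|K\xi\|_2^2\le\langle\xi|K|\xi\rangle$, the bounds
\eqref{Bbound} and \eqref{chi} give $\|\zeta\|_*\lesssim\|\xi\|_*$. The last two
terms in $G$ add up to
$\|\eta\|_2^2-2\langle\eta|\zeta\rangle+\langle\xi|\zeta\rangle$. Thus, by
\eqref{id1},
\[
G(u,\eta)=\E^{\rm P}(u)-\eP+\langle u|W_\zeta|u\rangle
+\|\eta-\sigma_u-\zeta\|_2^2+\langle\xi-\zeta|\zeta\rangle .
\]
The last term equals $G(\psi,\zeta)$. For a lower bound on $G$ that depends only
on $\xi$, we may restrict attention to pairs with $G(u,\eta)\le G(\psi,\zeta)$.
For these, Assumption~\ref{A2} and Lemma~\ref{lem:norm}(a) imply
\[
\kappa d^2\le-\langle u|W_\zeta|u\rangle
=-2\langle\delta|W_\zeta|\psi\rangle-\langle\delta|W_\zeta|\delta\rangle
\lesssim\|\xi\|_*\big(d+d^{3/2}\big),
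\]
where we used
$\|\delta\|_3\le\|\delta\|_2^{1/2}\|\delta\|_6^{1/2}\lesssim d^{1/2}$. It
follows that $d\lesssim m$.

\emph{Step 2.} By \eqref{id2} we also have
$G(u,\eta)=s^2+\langle\delta|W_\eta|\delta\rangle$, where $s\ge0$ is defined by
\[
s^2=\langle\delta-\chi_\eta|h|\delta-\chi_\eta\rangle
+\langle\eta-\xi|\id-K|\eta-\xi\rangle .
\]
Lemma~\ref{lem:K} and \eqref{Bbound} give $\|\eta-\xi\|_*\lesssim s$. Since $u$
is normalized, $|\langle\psi|\delta\rangle|=\frac12\|\delta\|_2^2\lesssim m^2$.
Hence \eqref{gap} and \eqref{chi} give
\[
\|\nabla(\delta-\chi_\xi)\|_2
\le\|\nabla(\delta-\chi_\eta)\|_2+\|\nabla\chi_{\eta-\xi}\|_2\lesssim s+m^2,
\qquad \|\nabla(\delta+\chi_\xi)\|_2\lesssim m .
\]
By Lemma~\ref{lem:norm}(a), the difference
\[
\langle\delta|W_\eta|\delta\rangle-\langle\chi_\xi|W_\xi|\chi_\xi\rangle
=\langle\delta|W_{\eta-\xi}|\delta\rangle
+\langle\delta-\chi_\xi|W_\xi|\delta+\chi_\xi\rangle
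\]
is therefore at most $C(sm^2+m^4)$ in absolute value. Since
$s^2-Csm^2\ge-C^2m^4/4$, this proves \eqref{eq:cl}.
\end{proof}

\begin{remark}\label{rem:hess}
The case $\xi=\eta$ of \eqref{eq:cl}, together with \eqref{hessup}, shows that
$U(\eps\eta)=O(|\eps|^3)$ for fixed $\eta$. Thus $H^{\rm P}=\id-K$ is indeed the
Hessian of $\F^{\rm P}$ at $\pp$.
\end{remark}

\section{Proof of Theorem~\ref{main}: Upper Bound}\label{sec:upper}

\subsection{Oscillator Coordinates}\label{ss:modes}
We start with a reformulation that serves for both bounds. By \eqref{Bbound} we
can write $B_\eta(x)=\langle b_x|\eta\rangle$ with $b_x\in L^2_\R(\Omega)^3$ and
$\sup_x\|b_x\|_2<\infty$. The relation $\Div B_\eta=V_\eta$ says that
$\Div_x b_x=-2v_x$. As in \cite{LY}, the quadratic form of the interaction in
\eqref{ham} is then
\[
-\operatorname{Re}\big\langle\nabla_x\Psi\big|
\big(a(b_x)+a^\dagger(b_x)\big)\Psi\big\rangle .
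\]
Its absolute value is at most
$C\|\nabla_x\Psi\|\,\|(\N+\alpha^{-2})^{1/2}\Psi\|$. The form of $\Hh$ is thus
continuous on $\mathcal Q$, and its infimum can be computed on any dense
subspace of $\mathcal Q$.\footnote{The form is also closed and bounded below,
for any bounded open $\Omega$. Split the kernel in \eqref{defB} smoothly at
$|x-y|\sim r$. The inner part contributes $O(r^{1/2})$ to $\|b_x\|_2$, and the
divergence of the outer part gives a coupling function that is bounded in
$L^2(\Omega)$ uniformly in $x$. So the interaction is infinitesimally form
bounded with respect to $-\Delta_\Omega+\N$.}

The Weyl operator that replaces $a(f)$ by $a(f)+\langle f|\pp\rangle$ preserves
$\mathcal Q$ and transforms $\Hh$ into
\begin{equation}\label{shifted}
\eP+h-a(v_x-\pp)-a^\dagger(v_x-\pp)+\N .
\end{equation}
Choose a real orthonormal basis $\{\varphi_j\}$ with
$(\id-K)\varphi_j=\omega_j^2\varphi_j$. By Lemma~\ref{lem:K} we can take
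$\sqrt c\le\omega_j\le1$. Put $\hbar=1/(2\alpha^2)$. We realize the Fock space
of the first $n$ modes as $L^2(\R^n)$, with
$a(\varphi_j)=\lambda_j+\hbar\,\partial_{\lambda_j}$, and identify
$\lambda\in\R^n$ with $\eta=\sum_{j\le n}\lambda_j\varphi_j$. Let
$\mathcal D_n$ be the algebraic tensor product of $H_0^1(\Omega)$, the Schwartz
space $\mathcal S(\R^n)$, and the vacuum of the other modes. These spaces
increase with $n$. Their union is dense in $\mathcal Q$, since it contains an
orthonormal basis of eigenvectors of $-\Delta_\Omega+\N$.

In the quadratic form \eqref{shifted} on $\mathcal D_n$, the interaction acts as
multiplication by $W_\eta(x)$, and $\N$ acts as
$\sum_{j\le n}(-\hbar^2\partial_{\lambda_j}^2+\lambda_j^2-\hbar)$. On
$\mathcal D_n$ this form is therefore exactly that of
$\eP-\hbar\sum_{j\le n}(1-\omega_j)+\Aa$, where
\begin{equation}\label{defA}
\Aa=\Ll+h+W_\eta+\langle\eta|K|\eta\rangle,\qquad
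\Ll=\sum_{j=1}^n\big(-\hbar^2\partial_{\lambda_j}^2
+\omega_j^2\lambda_j^2-\hbar\omega_j\big).
\end{equation}
Let $E_n$ be the infimum of $\langle\Psi|\Aa|\Psi\rangle$ over normalized
$\Psi\in\mathcal D_n$. Letting $n\to\infty$ at fixed $\alpha$, we get
\[
\infspec\Hh=\eP-\frac1{2\alpha^2}\Tr\big(\id-\sqrt{H^{\rm P}}\big)
+\lim_{n\to\infty}E_n .
\]
It remains to prove that $|E_n|\lesssim\alpha^{-4}$, uniformly in $n$.

Let $\Gamma(\lambda)=\prod_{j\le n}(\omega_j/\pi\hbar)^{1/4}
e^{-\omega_j\lambda_j^2/(2\hbar)}$ be the ground state of $\Ll$. From now on
$\xi$ denotes a random vector with density $\Gamma^2$, identified with a field
as above. Its coordinates are independent centered Gaussians of variance
$\hbar/(2\omega_j)\lesssim\alpha^{-2}$. Thus
\begin{equation}\label{moments}
\Ex\|\xi\|_*^p\lesssim\alpha^{-p}\quad(1\le p\le8),
\qquad \Ex\langle\chi_\xi|W_\xi|\chi_\xi\rangle=0 .
\end{equation}
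The first statement is Lemma~\ref{lem:norm}(b). The second holds because
$\langle\chi_\xi|W_\xi|\chi_\xi\rangle$ is an odd polynomial in $\xi$.

\subsection{The Trial State}
We use the Born--Oppenheimer state of \cite{FS}, without a cutoff and with the
electron wave function replaced by its first-order approximation, as in
\cite{BM}:
\[
\Psi(x,\lambda)=\Gamma(\lambda)\big(\psi(x)+\chi_\eta(x)\big)
=\Gamma(\lambda)\psi(x)
+\sum_{j\le n}\lambda_j\Gamma(\lambda)\chi_{\varphi_j}(x).
\]
Then $\Psi\in\mathcal D_n$ and $\|\Psi\|^2=1+\Ex\|\chi_\xi\|_2^2\ge1$. The
functions $\Gamma$ and $\lambda_j\Gamma$ are mutually orthogonal eigenfunctions
of $\Ll$, with eigenvalues $0$ and $2\hbar\omega_j\le\alpha^{-2}$. Hence
$\langle\Psi|\Ll|\Psi\rangle\le\alpha^{-2}\,\Ex\|\chi_\xi\|_2^2$. The other
terms in $\Aa$ are evaluated by \eqref{id2} with $\delta=\chi_\eta$, and we
obtain
\[
\langle\Psi|\Aa|\Psi\rangle\le\Ex\Big[\alpha^{-2}\|\chi_\xi\|_2^2
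+\langle\chi_\xi|W_\xi|\chi_\xi\rangle
+\langle\xi|K|\xi\rangle\,\|\chi_\xi\|_2^2\Big]\le C\alpha^{-4}
\]
by \eqref{chi} and \eqref{moments}. Thus $E_n\le C\alpha^{-4}$. \qed

\section{A Transport Inequality for Harmonic Oscillators}\label{sec:transport}

The following lemma holds for any $\hbar,\omega_1,\dots,\omega_n>0$, with $\Ll$
as in \eqref{defA} and $\xi$ distributed according to $\Gamma^2$. It is a case
of the dual transportation--information inequalities in \cite{GLWY}. For $n=1$
it also follows by combining the inequalities of Gross \cite{Gr} and Talagrand
\cite{Ta}. The direct proof below, by a monotone map and induction on the
dimension, follows the method of \cite{Ta,CE}.

\begin{lemma}\label{lem:tr}
Let $U,F:\R^n\to\R$ be continuous and polynomially bounded, and suppose that
\begin{equation}\label{hyp}
U(\lambda)+\sum_{j=1}^n\omega_j^2(\lambda_j-y_j)^2\ge F(y)
\qquad\text{for all }\lambda,y\in\R^n .
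\end{equation}
Then $\Ll+U\ge\Ex F(\xi)$ in the sense of quadratic forms on
$\mathcal S(\R^n)$.
\end{lemma}

\begin{proof}
The map $t\mapsto\max\{-M,\min\{t,M\}\}$ is non-decreasing and $1$-Lipschitz, so
applying it to both $U$ and $F$ preserves \eqref{hyp}. By dominated convergence
as $M\to\infty$, we may therefore assume that $U$ and $F$ are bounded.

\emph{Step 1.} Let $n=1$. The operator $\Ll+U$ has a normalized ground state
$f>0$, with $f\in C^2(\R)$ and $f',\lambda f\in L^2(\R)$. Define $T$ by
\[
\int_{-\infty}^{T(\lambda)}\Gamma^2=\int_{-\infty}^\lambda f^2 .
\]
Then $T$ is a $C^1$-diffeomorphism of $\R$ with $T'>0$, and it maps the measure
$f^2d\lambda$ to the law of $\xi$. In particular
$\int T^2f^2=\hbar/(2\omega)$. Integration by parts gives
$-2\int Tff'=\int T'f^2$ and
\[
\int\lambda Tf^2=\Ex\big[\xi\,T^{-1}(\xi)\big]
=\frac\hbar{2\omega}\,\Ex\big[(T^{-1})'(\xi)\big]
=\frac\hbar{2\omega}\int\frac{f^2}{T'} .
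\]
(The boundary terms $Tf^2$ and $T^{-1}\Gamma^2$ are integrable, so they vanish
along suitable sequences tending to $\pm\infty$.) These three relations yield
the identity
\[
\langle f|\Ll|f\rangle=\int(\hbar f'+\omega Tf)^2
+\omega^2\int(\lambda-T)^2f^2
+\hbar\omega\int\Big(T'+\frac1{T'}-2\Big)f^2 ,
\]
as one checks by expanding the squares. The first and third terms on the right
are non-negative. By \eqref{hyp},
\[
\infspec(\Ll+U)\ge\int\big(U+\omega^2(\lambda-T)^2\big)f^2
\ge\int F(T)f^2=\Ex F(\xi).
\]

\emph{Step 2.} For $n\ge2$ write $\lambda=(\lambda',\lambda_n)$, and let
$\Ll_n$ be the last summand in $\Ll$. The function
\[
J(\lambda',y_n)=\inf_{\lambda_n\in\R}
\big[U(\lambda',\lambda_n)+\omega_n^2(\lambda_n-y_n)^2\big]
\]
is bounded. It is also continuous, since $\lambda_n-y_n$ can be restricted to a
fixed compact interval. Put $\tilde U(\lambda')=\Ex J(\lambda',\xi_n)$ and
$\tilde F(y')=\Ex F(y',\xi_n)$. Step~1, applied for each fixed $\lambda'$,
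gives $\Ll_n+U\ge\tilde U$. Now take the infimum over $\lambda_n$ in
\eqref{hyp} and average over $y_n=\xi_n$. This shows that the bounded continuous
functions $\tilde U$ and $\tilde F$ satisfy \eqref{hyp} in dimension $n-1$. By
induction,
$\Ll+U\ge(\Ll-\Ll_n)+\tilde U\ge\Ex\tilde F(\xi')=\Ex F(\xi)$.
\end{proof}

\section{Proof of Theorem~\ref{main}: Lower Bound}\label{sec:lower}

As in \cite{FS}, we bound the electron Hamiltonian in a fixed field from below
by its ground state energy. By \eqref{defU} and \eqref{defA}, this gives
\[
\Aa\ge\Ll+U(\eta)\qquad\text{on }\mathcal D_n .
\]
On the span of $\varphi_1,\dots,\varphi_n$, the quadratic form of $\id-K$ is
$\sum_j\omega_j^2\lambda_j^2$. Proposition~\ref{prop:cl} is therefore precisely
the hypothesis \eqref{hyp}, with $F$ the right side of \eqref{eq:cl}. Both $U$
and $F$ are continuous and polynomially bounded on this span. Applying
Lemma~\ref{lem:tr} for each fixed $x\in\Omega$ and using \eqref{moments}, we
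conclude that
\[
E_n\ge\Ex\Big[\langle\chi_\xi|W_\xi|\chi_\xi\rangle
-C\big(\|\xi\|_*^4+\|\xi\|_*^8\big)\Big]\ge-C'\alpha^{-4}
\]
for all $n$ and all $\alpha\ge1$. Together with Section~\ref{sec:upper}, this
proves Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Ai} S. Aida, \emph{Semi-classical limit of the lowest eigenvalue of a
Schr\"odinger operator on a Wiener space: II. $P(\phi)_2$-model on a finite
volume}, J. Funct. Anal. \textbf{256} (2009), 3342--3367.

\bibitem{All} G. R. Allcock, \emph{On the polaron rest energy and effective
mass}, Adv. Phys. \textbf{5} (1956), 412--451.

\bibitem{BM} M. Brooks, D. Mitrouskas, \emph{Asymptotic series for low-energy
excitations of the Fr\"ohlich polaron at strong coupling}, arXiv:2306.16373.

\bibitem{BS} M. Brooks, R. Seiringer, \emph{The Fr\"ohlich polaron at strong
coupling: Part I---The quantum correction to the classical energy}, Commun.
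Math. Phys. \textbf{404} (2023), 287--337.

\bibitem{CE} D. Cordero-Erausquin, \emph{Some applications of mass transport to
Gaussian-type inequalities}, Arch. Ration. Mech. Anal. \textbf{161} (2002),
257--269.

\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, \emph{Asymptotics for the
polaron}, Comm. Pure Appl. Math. \textbf{36} (1983), 505--528.

\bibitem{FeS1} D. Feliciangeli, R. Seiringer, \emph{Uniqueness and
nondegeneracy of minimizers of the Pekar functional on a ball}, SIAM J. Math.
Anal. \textbf{52} (2020), 605--622.

\bibitem{FeS2} D. Feliciangeli, R. Seiringer, \emph{The strongly coupled polaron
on the torus: quantum corrections to the Pekar asymptotics}, Arch. Ration. Mech.
Anal. \textbf{242} (2021), 1835--1906.

\bibitem{FS} R. L. Frank, R. Seiringer, \emph{Quantum corrections to the Pekar
asymptotics of a strongly coupled polaron}, Comm. Pure Appl. Math. \textbf{74}
(2021), 544--588; arXiv:1902.02489.

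\bibitem{F37} H. Fr\"ohlich, \emph{Theory of electrical breakdown in ionic
crystals}, Proc. R. Soc. Lond. A \textbf{160} (1937), 230--241.

\bibitem{Gr} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math.
\textbf{97} (1975), 1061--1083.

\bibitem{GLWY} A. Guillin, C. L\'eonard, L. Wu, N. Yao,
\emph{Transportation-information inequalities for Markov processes}, Probab.
Theory Related Fields \textbf{144} (2009), 669--695; arXiv:0706.4193.

\bibitem{GLNW} A. Guillin, W. Liu, B. Nectoux, L. Wu, \emph{From one particle to
$N$ particles: uniform transport-information and log-Sobolev inequalities for
Coulomb gases on the torus}, arXiv:2610.35350.

\bibitem{LT} E. H. Lieb, L. E. Thomas, \emph{Exact ground state energy of the
strong-coupling polaron}, Commun. Math. Phys. \textbf{183} (1997), 511--519;
erratum, ibid. \textbf{188} (1997), 499--500.

\bibitem{LY} E. H. Lieb, K. Yamazaki, \emph{Ground-state energy and effective
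mass of the polaron}, Phys. Rev. \textbf{111} (1958), 728--733.

\bibitem{M} D. Mitrouskas, \emph{The excitation spectrum of the strongly coupled
polaron}, arXiv:2612.45035.

\bibitem{MMS} D. Mitrouskas, K. My\'sliwy, R. Seiringer, \emph{Optimal parabolic
upper bound for the energy-momentum relation of a strongly coupled polaron},
Forum Math. Sigma \textbf{11} (2023), 1--52.

\bibitem{P54} S. I. Pekar, \emph{Untersuchungen \"uber die Elektronentheorie der
Kristalle}, Akademie-Verlag, Berlin, 1954.

\bibitem{Ta} M. Talagrand, \emph{Transportation cost for Gaussian and other
product measures}, Geom. Funct. Anal. \textbf{6} (1996), 587--600.

\end{thebibliography}

\end{document}
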